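# Threshold and Final State of Collective Emission from a Band Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inverted ensemble of two-level atoms is studied whose transition frequency lies in a gap of the photon spectrum. The atoms occupy any finite set of sites, at arbitrary distances, with $n$ atoms per site. Starting from the quantum Hamiltonian, with no Markov, Born or factorization approximation, we prove that a macroscopic burst occurs within times of order $\ln n$ if and only if an explicit determinant has a zero in the upper half-plane. In that case a fixed positive fraction of the excitation is radiated away for good, with probability tending to one. The delay statistics and the state left behind are derived. At the centre of a symmetric gap the final Bloch angles obey the exact equation $\theta=G\sin\theta$.

**PACS:** 42.50.Ct; 42.70.Qs

## 1. Introduction

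An excited atom whose frequency falls in a gap of the photon spectrum has no mode into which it could decay. Such gaps occur in periodic dielectrics [1] and, through the polariton effect, in ordinary crystals [2]. One may ask whether many atoms can do together what a single atom cannot.

Yukalov [3,4] argued that they can, and called the effect collective liberation of light. For a sample larger than the wavelength he obtained the condition $g_Ys_0>1$, where $s_0$ is the initial inversion and $g_Y$ is an atomic coupling parameter. Without longitudinal relaxation he found the residual inversion $-s_0+2/g_Y$. His derivation uses the mean-field, Born and uniform approximations, and $g_Y$ is built from the free-space decay kernel at the atomic frequency. However, the matrix of cooperative decay rates is nonnegative. In a true gap its diagonal vanishes, so the whole matrix vanishes. Any emission must then go to frequencies outside the gap, and the memory of the medium is essential.

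Memory was included by John and Quang [5] and by Vats and John [6], for a point-like sample near a band edge. They solved the mean-field equations numerically and found a fractional inversion with a macroscopic polarization. In [6] the onset was described by joining a quantum stage to a semiclassical one. Exact non-Markovian treatments exist for two emitters [7] and for a Lorentzian cavity [8]. The large-$N$ limit of superradiance has been proved for the Markovian Dicke equation [9], confirming the familiar delay statistics [10]. We know of no proof that an inverted ensemble radiates out of a gap, and of no exact formula for what remains.

Both are given here. The treatment goes beyond these works in three respects.

1. The threshold is exact and holds for samples of any shape and extent (Theorems 1 and 2).
2. The burst is derived from the quantum dynamics, and the loss of excitation is shown to persist at all later times (Theorem 2).
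3. The final state is characterized, and is found exactly at the centre of a symmetric gap (Theorem 3).

Several tools are borrowed. The classical limit over bounded times goes back to Hepp and Lieb [11]. The role of the parameter $e^{2\kappa t}/N$ near an instability of rate $\kappa$ is known from semiclassical expansions [12]. The use of the Titchmarsh theorem for long-time limits is due to Komech and Komech [13]. Our equation for the Bloch angles is akin to the area theorem of McCall and Hahn [14].

We set $\hbar=1$. Constants $C,c>0$ never depend on $n$ or on time.

## 2. Evolution Equations

Let the atoms occupy $M$ sites $\mathbf r_j$, with $n$ atoms per site and $N=Mn$. A site represents a cell small compared with the wavelength. Frequencies are counted from the atomic frequency $\omega_0$, so that the gap $(\omega_1,\omega_2)$ contains zero. The medium enters through the $M\times M$ matrix $J(\omega)$ of collective spectral densities. We assume throughout:

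**(A)** $J$ is integrable. It is continuous and positive definite on a nonempty open set $B$ (the bands), disjoint from the gap, and vanishes elsewhere.

For instance, a scalar field in an isotropic medium gives $J_{jl}=J_0(\omega)\sin(kr_{jl})/(kr_{jl})$, with $k=k(\omega)>0$ and $r_{jl}=|\mathbf r_j-\mathbf r_l|$. This matrix is positive definite for any distinct sites, because the functions $e^{i\mathbf k\cdot\mathbf r_j}$ are linearly independent on a sphere.

The photon modes coupled to the atoms form the space $\mathfrak h$ of functions $\phi:B\to\mathbb C^M$, with $\langle\phi,\psi\rangle=\int\phi^\dagger J\psi\,d\omega$. Let $h$ be multiplication by $\omega$. Let $F:\mathbb C^M\to\mathfrak h$ send a vector to the constant function, and let $f_j$ be the image of the $j$th basis vector. We use the standard resonant Hamiltonian

$$H=H_f+\sum_j\left[b_j^\dagger a(f_j)+b_ja^\dagger(f_j)\right],\qquad b_j=\frac1{\sqrt n}\sum_{i\in j}\sigma_i^-, \tag{1}$$

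where $H_f$ is the second quantization of $h$ and $a(\phi)=\langle\phi,a\rangle$. The limit $n\to\infty$ is taken at fixed $M$ and $J$.

Initially all atoms are excited and the field is empty. The state then stays in the space $\mathcal H_N$ of vectors that have $N$ excitations and are symmetric within each site. Let $m_j$ count the de-excited atoms at site $j$, and put $s_j=1-2m_j/n$. On $\mathcal H_N$, the sum $m=\sum_jm_j$ equals the photon number.

Form the column $X=(b,a)$. It maps $\mathcal H_N$ boundedly into $\mathcal K\otimes\mathcal H_{N-1}$, where $\mathcal K=\mathbb C^M\oplus\mathfrak h$. Since $[b_j,b_j^\dagger]=-s_j$, the Heisenberg equations are

$$i\dot X=LX+R,\qquad L=\begin{pmatrix}0&-F^\dagger\\F&h\end{pmatrix},\qquad R_j=\frac2n\,m_j\,a(f_j). \tag{2}$$

The remainder $R$ has atomic components only. We understand (2) in integral form, with the propagator $U(t)=e^{-iLt}$, which obeys $\|U(t)\|\le e^{\|F\||t|}$.

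Introduce

$$\Sigma(z)=\int\frac{J(\omega)\,d\omega}{z-\omega},\qquad D(z)=z+\Sigma(z). \tag{3}$$

The resolvent $(u',\alpha')=(L-z)^{-1}(u,\alpha)$ is given by

$$u'=-D(z)^{-1}p_z,\qquad \alpha'=(h-z)^{-1}(\alpha-Fu'),\qquad p_z=u+F^\dagger(h-z)^{-1}\alpha. \tag{4}$$

Each half-plane $\operatorname{Im}z\ge\mu>0$ contains finitely many zeros of $\det D$, and the resolvent is uniformly bounded there away from them. Define

$$\kappa=\max\{\operatorname{Im}z:\ \operatorname{Im}z>0,\ \det D(z)=0\}, \tag{5}$$

with $\kappa=0$ if there are no such zeros.

By the Gearhart–Prüss theorem [15], a uniform resolvent bound on $\operatorname{Im}z\ge\mu$ implies $\|U(t)\|\le Ce^{\mu t}$ for $t\ge0$. If $\kappa=0$, this holds for every $\mu>0$.

If $\kappa>0$, call the zeros with $\operatorname{Im}z=\kappa$ dominant, and let $P$ be their finite-rank spectral projection. Then, for $t\ge0$ and some $\kappa'<\kappa$,

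$$\|U(t)(1-P)\|\le Ce^{\kappa't},\qquad \|U(t)\|\le Cw(t),\qquad w(t)=(1+t)^ke^{\kappa t}, \tag{6}$$

where $k+1$ is the size of the largest dominant Jordan block. In this case we fix $\mu$ and define the time $t_n$ by

$$\max(\kappa',3\kappa/4)<\mu<\kappa,\qquad w(t_n)=\sqrt n. \tag{7}$$

Thus $t_n\sim(\ln n)/2\kappa$.

## 3. Scale Separation

We first control the quantum stage, then the classical stage, and finally match the two.

**Quantum stage.** Put $A=m+1$. From $b_j^\dagger b_j=(m_j+1)(1-m_j/n)$ we have, on $\mathcal H_N$,

$$A/2\le X^\dagger X\le2MA. \tag{8}$$

Let $W$ be an operator on $\mathcal K$ with $0<c_-\le W\le c_+$, and let $V=X^\dagger WX$. Since $A$ commutes with $W$,

$$|\langle WX\Psi,R\Psi\rangle|\le c_+\|A^{1/2}X\Psi\|\,\|A^{-1/2}R\Psi\|\le\frac{Cc_+}{n}\|A\Psi\|^2. \tag{9}$$

Next we compare $A^2$ with $V^2$. The operator $V$ changes $m$ by at most one. Splitting $\Psi$ into components $\Psi_m$ of definite $m$ gives

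$$\operatorname{Re}\langle A\Psi,V\Psi\rangle=\langle A^{1/2}\Psi,VA^{1/2}\Psi\rangle+\sum_m\left(\sqrt{m+2}-\sqrt{m+1}\right)^2\operatorname{Re}\langle\Psi_{m+1},V\Psi_m\rangle .$$

By (8), the first term is at least $c_-\|A\Psi\|^2/2$, and the sum is at most $Cc_+\|\Psi\|^2$ in modulus. Also $\|\Psi\|\le\|A\Psi\|$ and $\|\Psi\|\le2\|V\Psi\|/c_-$. Hence

$$\|A\Psi\|\le Cc_+c_-^{-2}\|V\Psi\|. \tag{10}$$

Now let $W$ and $c_\pm$ depend on time, in such a way that $U(t)^\dagger W(t)U(t)$ is strongly $C^1$ and nonincreasing. For the Heisenberg operator $V(t)$, the linear part of (2) then gives a nonpositive contribution to $\dot V$. By (9) and (10),

$$\dot V\le\frac Cn\,c_+^3c_-^{-4}\,V^2 .$$

For $\ell\ge0$, the derivative of $(V+\ell)^{-1}$ is $-(V+\ell)^{-1}\dot V(V+\ell)^{-1}$. We therefore obtain the operator inequality

$$(V(T)+\ell)^{-1}\ge(V(0)+\ell)^{-1}-\frac Cn\int_0^Tc_+^3c_-^{-4}\,dt. \tag{11}$$

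It will be applied with two weights.

The first weight is

$$W(t)=U(\tau)^\dagger U(\tau)+\int_0^\tau e^{2\mu(\tau-\sigma)}U(\sigma)^\dagger U(\sigma)\,d\sigma,\qquad\tau=T-t .$$

It has the required monotonicity, since

$$U(t)^\dagger W(t)U(t)=U(T)^\dagger U(T)+\int_t^Te^{2\mu(T-\sigma)}U(\sigma)^\dagger U(\sigma)\,d\sigma .$$

One can take $c_-=ce^{2\mu\tau}$, using the first term of $W$ for $\tau\le1$ and the part $\sigma\le1$ of the integral otherwise. One can take $c_+=Cw(\tau)^2$ if $\kappa>0$, and $c_+=Ce^{2\mu\tau}$, with any $\mu>0$, if $\kappa=0$. In both cases the integral in (11) is bounded uniformly in $T$.

Since $W(T)=1$, Eq. (8) gives $V(T)\le Cn$. Then (11) with $\ell=0$ yields $V(0)^{-1}\le CV(T)^{-1}$, that is, $V(T)\le CV(0)$. Averaging in the initial state, we get $\langle A\rangle_T\le Cc_+(0)$.

The second weight is available when

$$D(\nu_1)<0<D(\nu_2)\quad\text{for some }\ \omega_1<\nu_1<\nu_2<\omega_2. \tag{12}$$

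Let $\eta=\operatorname{diag}(-1,1)$ on $\mathcal K$. Since $\eta L$ is self-adjoint, the forms of $\eta$ and of $W_\nu=\eta(L-\nu)^{-1}$ are invariant under $U(t)$. By (4), for $x=(u,\alpha)$,

$$\langle x,W_\nu x\rangle=\langle\alpha,(h-\nu)^{-1}\alpha\rangle+\langle p_\nu,D(\nu)^{-1}p_\nu\rangle .$$

On the bands, $(h-\nu_2)^{-1}-(h-\nu_1)^{-1}\ge c(h-\nu_2)^{-2}$. Together with (12), this gives

$$\langle x,(W_{\nu_2}-W_{\nu_1})x\rangle\ge c\left(\|(h-\nu_2)^{-1}\alpha\|^2+\|p_{\nu_2}\|^2\right)\ge c'\|u\|^2 .$$

So $W=\eta+(2/c')(W_{\nu_2}-W_{\nu_1})$ is bounded, invariant, and at least $1$. In particular $\kappa=0$. Multiplying (11) by $\ell\ge1$, we find

$$\left\langle\frac V{V+\ell}\right\rangle_t\le\frac C\ell+\frac{C\ell t}n .$$

The function $v/(v+\ell)$ is operator monotone, and $V\ge A/2$. Hence the left side is at least $\frac13\operatorname{Prob}_t(m\ge\ell)$. We have proved the following.

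**Theorem 1.** *The following bounds hold for all $n$ and all $t\ge0$.*

*(i) If $\kappa>0$, then $\langle m\rangle_t\le Cw(t)^2$.*

*(ii) If $\kappa=0$, then $\langle m\rangle_t\le C_\mu e^{2\mu t}$ for every $\mu>0$. In particular, $\langle m\rangle_t/N\to0$ at all times $t=O(\ln n)$.*

*(iii) Under (12), $\operatorname{Prob}_t(m\ge\ell)\le C(1/\ell+\ell t/n)$ for $\ell\ge1$. Thus the number of de-excited atoms is bounded in probability at all times $t=o(n)$.*

Let $d$ be the distance from the atomic frequency to the nearest band. Condition (12) holds, with $\nu_2=-\nu_1=d/2$, whenever $\|F\|<d/2$. This constant is familiar from the linear theory of such block operators [16].

Conversely, a strong coupling always gives $\kappa>0$. Under $J\to\Lambda J$ with $\Lambda\to\infty$, the matrix $\Lambda^{-1/2}D(\Lambda^{1/2}z)$ tends to $z+F^\dagger F/z$. This limit is singular at $z=i\|F\|$, and the Hurwitz theorem applies.

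**Classical stage.** From now on $\kappa>0$. The variables $u_j=b_j/\sqrt n$, $\alpha=a/\sqrt n$ and $E_j=\langle f_j,\alpha\rangle$ satisfy

$$i\dot u_j=-s_jE_j,\qquad\dot s_j=-2i(u_j^\dagger E_j-E_j^\dagger u_j),\qquad i\dot\alpha=h\alpha+Fu. \tag{13}$$

These equations do not contain $n$. Read as classical equations, they preserve the conditions

$$s_j^2+4|u_j|^2=1,\qquad\|\alpha\|^2\le q,\qquad q\equiv\tfrac12\sum_j(1-s_j), \tag{14}$$

because $q-\|\alpha\|^2$ is conserved. The set (14) is weakly compact.

On states with at most $2N$ excitations, the operators $u_j$, $s_j$ and $\langle\phi,\alpha\rangle$ are bounded uniformly in $n$. Picard iteration of the integral form of (13) therefore converges in norm, uniformly in $n$, on an interval of fixed length. Repeat this step finitely many times. Then, for fixed $\tau$, each variable at time $t_n+\tau$ is uniformly approximated by polynomials in the variables at time $t_n$. The same polynomials approximate the classical flow, which is consequently weakly continuous.

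From any sequence $n\to\infty$, choose a subsequence along which the averages of all polynomials at time $t_n$ converge. The commutators of the variables are $O(1/n)$. The limit is thus a positive functional on a commutative algebra with bounded generators, and is given by a probability measure. The spin identity and the equality of $m$ with the photon number confine this measure to (14). It follows that all polynomial averages at times $t_n+\tau$ converge to those of a random classical solution. We write $x(\tau)=(u(\tau),\alpha(\tau))$, and use $\mathbb E$ and $\mathbb P$ for its law.

**Matching.** Theorem 1(i) gives $\mathbb E\,q(\tau)\le Ce^{2\kappa\tau}$. Hence $\int_{-\infty}^0e^{-2\mu\tau}q\,d\tau$ is finite almost surely. By (13) and (14), $|\dot q|\le Cq$ and $\|x\|^2\le2q$. Therefore, almost surely,

$$s_j\to1,\qquad x(\tau)=O(e^{\mu\tau})\qquad(\tau\to-\infty). \tag{15}$$

Every solution with these properties has $q=\|\alpha\|^2$. At early times it obeys $i\dot x=Lx+R_{\rm cl}(x)$, where the term $R_{{\rm cl},j}=(1-\sqrt{1-4|u_j|^2})E_j$ is cubic.

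Write the Duhamel formula from an initial time that tends to $-\infty$. The integral converges because $3\mu>\kappa$. The $(1-P)$ part of the initial term disappears because $\mu>\kappa'$. The result is

$$x(\tau)=U(\tau)\zeta-i\int_{-\infty}^\tau U(\tau-t)R_{\rm cl}(x(t))\,dt,\qquad\zeta\in\operatorname{Ran}P. \tag{16}$$

Use the norm $\sup_{\tau\le\tau_0}e^{-\mu\tau}\|x(\tau)\|$. For $\tau_0$ sufficiently negative, the right side of (16) is a contraction on any given ball, with constant $O(e^{2\mu\tau_0})$. Thus each $\zeta$ determines exactly one solution with the properties (15), and this solution depends continuously on $\zeta$. For $\zeta\ne0$ we call it a *pulse*.

It remains to show that quantum fluctuations trigger a pulse with probability one. For $y\in\mathcal K$, put $Z_y=\langle y,X\rangle+\text{h.c.}$ Fix $T$ and a bounded $y$, and set

$$y(t)=U(T-t)^\dagger y/w(T),\qquad\|y(t)\|\le Cw(T-t)/w(T)\le C .$$

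For the Heisenberg operator $Z(t)=Z_{y(t)}(t)$, the linear terms cancel, and $\dot Z=-i\langle y(t),R\rangle+\text{h.c.}$

Let $Q$ be $m+1$ plus the photon number. Since $m_j^2\le nm_j$,

$$|\langle\Psi',R_j\Psi\rangle|\le Cn^{-1/2}\|Q^{1/2}\Psi'\|\,\|Q^{1/2}\Psi\| .$$

For unit vectors $\Psi$ one also has $|\langle\Psi,[Q,Z_y]\Psi\rangle|\le C\|y\|\|Q^{1/2}\Psi\|$. Therefore $e^{i\vartheta Z_y}$ preserves the domain of $Q^{1/2}$ and, for $|\vartheta|\le1$, raises $\|Q^{1/2}\Psi\|$ by at most $C\|y\|$. With Theorem 1(i), these estimates give

$$\left|\frac d{dt}\langle e^{iZ}\rangle\right|=\left|\int_0^1\langle e^{i\vartheta Z}\dot Ze^{i(1-\vartheta)Z}\rangle\,d\vartheta\right|\le\frac{C\,w(T-t)\,w(t)^2}{\sqrt n\,w(T)} .$$

Since $w(t)\le w(T)e^{-\kappa(T-t)}$, the integral over $0\le t\le T$ is at most $Cw(T)/\sqrt n$.

In the initial state, for $y(0)=(v,\phi)$,

$$\langle e^{iZ(0)}\rangle=e^{-\|\phi\|^2/2}\prod_j\cos^n(|v_j|/\sqrt n)=e^{-\|y(0)\|^2/2}+o(1).$$

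Now take $T=t_n+\tau$, so that $w(T)/\sqrt n\to e^{\kappa\tau}$. Convergence of the moments to those of a bounded variable implies convergence of characteristic functions. Whenever $\beta=\lim_{t\to\infty}\|U(t)^\dagger y\|/w(t)$ exists, we obtain

$$\left|\mathbb E\exp\left(2ie^{-\kappa\tau}\operatorname{Re}\langle y,x(\tau)\rangle\right)-e^{-\beta^2/2}\right|\le Ce^{\kappa\tau}, \tag{17}$$

uniformly for bounded $y$.

Choose $y$ at the top of a longest dominant Jordan chain of $L^\dagger$. Then $\beta>0$. Applying (17) to real multiples of $y$ shows that $e^{-\kappa\tau}\operatorname{Re}\langle y,x(\tau)\rangle$ tends in law, as $\tau\to-\infty$, to a nondegenerate Gaussian variable. Such a variable has no atom at zero. Hence $\mathbb P(x\equiv0)=0$, and the limit is almost surely a pulse.

Suppose that there is only one dominant zero $z_0$ and that it is simple. Let $e$ and $\tilde e$ be the right and left eigenvectors of $L$, with $\langle\tilde e,e\rangle=1$. By (16), $\zeta=\xi e$, where $\xi=\lim_{\tau\to-\infty}e^{iz_0\tau}\langle\tilde e,x(\tau)\rangle$. Applying (17) to complex multiples of $\tilde e$ shows that $\xi$ is a circular Gaussian variable with $\mathbb E|\xi|^2=\|\tilde e\|^2/2$.

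Denote by $x_*$ the pulse with $\zeta=e$. Uniqueness in (16) then gives

$$x(\tau)=e^{i\varphi}x_*(\tau-\tau_d),\qquad\mathbb P(\tau_d\le\tau)=\exp\left(-2\|\tilde e\|^{-2}e^{-2\kappa\tau}\right), \tag{18}$$

with $\varphi$ uniform and independent of $\tau_d$. This law does not depend on the subsequence, so the whole sequence converges.

## 4. Liberation of Light

Instability alone does not imply liberation, since the photons might stay near the atoms and be reabsorbed. We now show that part of them escapes.

Consider wave packets $\phi=J^{-1}\chi$ with $\chi\in C_c^\infty(B,\mathbb C^M)$. They are dense in $\mathfrak h$. For each of them, $F^\dagger e^{-iht}\phi=\int e^{-i\omega t}\chi\,d\omega$ decays faster than any power of $t$. Both for operators and for classical solutions,

$$\frac d{d\tau}\langle e^{-ih\tau}\phi,\alpha(\tau)\rangle=-i\langle F^\dagger e^{-ih\tau}\phi,u(\tau)\rangle. \tag{19}$$

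Thus, for a pulse, $e^{ih\tau}\alpha(\tau)$ has a weak limit $\alpha_{\rm out}$ as $\tau\to\infty$. In the sense of distributions on $B$,

$$\alpha_{\rm out}(\omega)=-i\hat u(\omega),\qquad\hat u(z)=\int e^{izt}u(t)\,dt. \tag{20}$$

By (14) and (15), $\hat u(z)$ is analytic in the strip $0<\operatorname{Im}z<\mu$, and is $O(1/\operatorname{Im}z)$ near the real axis. Such a function vanishes identically if its distributional boundary value vanishes on an interval [17]. Were $\alpha_{\rm out}$ zero, we would have $u\equiv0$, and then also $\alpha\equiv0$. So every pulse radiates.

By (19) and dominated convergence, $\langle\phi,\alpha_{\rm out}\rangle$ is continuous in $\zeta$. Hence $\|\alpha_{\rm out}\|$ is lower semicontinuous and has a positive minimum on the unit sphere of $\operatorname{Ran}P$. A time shift brings any pulse to this sphere without changing $\|\alpha_{\rm out}\|$. Therefore

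$$r\equiv\frac1M\min_{\zeta\ne0}\|\alpha_{\rm out}\|^2>0. \tag{21}$$

To return to the quantum system, take an orthonormal basis $\phi_1,\phi_2,\dots$ of wave packets. Let $n\Pi_K(\tau)$ be the Heisenberg operator that counts, at time $t_n+\tau$, the photons in the modes $e^{-ih\tau}\phi_1,\dots,e^{-ih\tau}\phi_K$. It commutes with $m$ at that time and does not exceed it.

Because $\|u_j\|\le1$, Eq. (19) shows that $\Pi_K(\tau)$ converges in norm as $\tau\to\infty$, *uniformly in $n$*. Consequently, for any $\tau_n\to\infty$, however fast, $\Pi_K(\tau_n)$ converges in law along our subsequence to $\sum_{l\le K}|\langle\phi_l,\alpha_{\rm out}\rangle|^2$. As $K\to\infty$, this sum increases to $\|\alpha_{\rm out}\|^2\ge Mr$. Since every sequence of $n$ has such a subsequence, we arrive at the main result.

**Theorem 2.** *Let $\kappa>0$. For every $\varepsilon>0$ and every sequence $\tau_n\to\infty$,*

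$$\sup_{0\le t\le t_n-\tau_n}\frac{\langle m\rangle_t}N\to0,\qquad\sup_{t\ge t_n+\tau_n}\operatorname{Prob}_t\big(m<(r-\varepsilon)N\big)\to0,$$

*where $r>0$ is given by (21). If there is a single dominant zero and it is simple, then $t_n=(\ln n)/2\kappa$, and the burst converges to one deterministic pulse with the random phase and delay (18).*

Together with Theorem 1(ii), this makes $\kappa>0$ the necessary and sufficient condition for a burst on the logarithmic time scale.

**The remaining light.** To find what is left behind, assume in addition that there is only one gap:

**(B)** $B=\mathbb R\setminus[\omega_1,\omega_2]$.

Shift a pulse by times $\tau_l\to\infty$. By weak compactness and weak continuity of the flow, a subsequence converges to a solution of (13), which we call a limit solution. By the spectrum of a bounded function we mean the support of its Fourier transform.

On $B$, the shifted $u$ has the transform $ie^{-i\omega\tau_l}\alpha_{\rm out}$. This tends to zero as a distribution, by the Riemann–Lebesgue lemma. So, in a limit solution, the spectrum of $u$ lies in $[\omega_1,\omega_2]$. For wave packets, the relation

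$$\langle\phi,\alpha(t)\rangle=-i\int_0^\infty\langle F^\dagger e^{ih\sigma}\phi,u(t-\sigma)\rangle\,d\sigma \tag{22}$$

has an integrable kernel and survives the limit. By density, the spectrum of each $E_j$ also lies in $[\omega_1,\omega_2]$. By (13), $s_j$ has compact spectrum.

The Titchmarsh theorem [17] states that convex hulls of supports add under convolution of nonzero compactly supported distributions. For our functions, this means that spectral widths add under multiplication. There are two cases.

- If $s_j$ is constant, so is $|u_j|^2$. Then $u_j$ is zero or a single harmonic.
- Otherwise $E_j\not\equiv0$, and the spectrum of the real function $s_j$ has a hull $[-\Omega,\Omega]$ with $\Omega>0$. The identity $s_j^2+4|u_j|^2=1$ forces $u_j$ to have width $2\Omega$. Since $s_jE_j=-i\dot u_j$, the width of $E_j$ is zero. Thus $E_j$ is a single harmonic, of some frequency $\nu$. The Bloch equations are then those of Rabi precession. So $u_j$ contains only the frequencies $\nu$ and $\nu\pm\Omega$, and both sidebands are present.

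In either case $u=\sum_\nu c_\nu e^{-i\nu t}$ is a finite sum. Equation (22) then gives

$$\alpha(t)=\sum_\nu(\nu-h)^{-1}Fc_\nu e^{-i\nu t},\qquad E(t)=\sum_\nu\Sigma(\nu)c_\nu e^{-i\nu t}. \tag{23}$$

For $M=1$, the second case would require $\Sigma(\nu+\Omega)=\Sigma(\nu-\Omega)=0$. This is impossible, because $\Sigma$ decreases strictly across the gap. Hence $s$ is constant and $u$ is a single harmonic. If $u\ne0$, its frequency obeys $\nu+s\Sigma(\nu)=0$.

**The centre of a symmetric gap.** Let $J(\omega)=J(-\omega)$ be real, and introduce

$$G=\int\frac{J(\omega)}{\omega^2}\,d\omega, \tag{24}$$

with eigenvalues $g\ge g_2\ge\dots>0$. In this case

$$D(z)=z\left[1-\int\frac{J(\omega)\,d\omega}{\omega^2-z^2}\right].$$

If $D(z)v=0$ with $v\ne0$ and $\operatorname{Im}z>0$, the imaginary part of $v^\dagger D(z)v/z$ shows that $z^2$ is real. So $z=iy$. As $y$ grows, the eigenvalues of $\int J\,d\omega/(\omega^2+y^2)$ decrease, with negative derivative, from those of $G$ to zero. It follows that

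$$\kappa>0\iff g>1. \tag{25}$$

For $g<1$, condition (12) holds with small $\nu_2=-\nu_1$. If $g>1$ and either $M=1$ or $g_2<1$, the dominant zero is simple.

Assume that the dominant zero is simple. Equations (13) are invariant under $u\to u^*$, $\alpha(\omega)\to-\alpha^*(-\omega)$. So is the eigenvector $e=(v,v/(i\kappa-\omega))$, where $v$ is chosen real. By uniqueness, the pulse $x_*$ is invariant as well. Thus $u$ is real and $E$ is imaginary, and

$$2u_j=\sin\theta_j,\qquad s_j=\cos\theta_j,\qquad E_j=-\tfrac i2\dot\theta_j,\qquad\theta_j(-\infty)=0 .$$

Since $F^\dagger h^{-1}F=0$, the field equation gives $i\frac d{dt}F^\dagger h^{-1}\alpha=E$. Integration yields the conservation law

$$\theta=-2F^\dagger h^{-1}\alpha. \tag{26}$$

In particular, $\theta$ is bounded, and (26) passes to limit solutions.

If some $s_j$ varied in a limit solution, $E_j$ would be a nonzero imaginary harmonic, hence a nonzero constant. Then $\theta_j$ would be unbounded. Every limit solution is therefore stationary. Inserting $\alpha=-h^{-1}Fu$ from (23) into (26), we get

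$$\theta_j=\sum_lG_{jl}\sin\theta_l. \tag{27}$$

The root $\theta=0$ is excluded, since $\liminf q=\liminf\|\alpha\|^2\ge\|\alpha_{\rm out}\|^2>0$.

For $M=1$, the angle cannot reach a multiple of $2\pi$ at a finite time. There $q=\|\alpha\|^2=0$, so the solution would be the equilibrium. Up to sign, the angle thus stays in $(0,2\pi)$, where (27) has exactly one root. This root lies in $(0,\pi)$.

For an extended sample, suppose that

$$g_2<1<g,\qquad\max_j\sum_l|G_{jl}|\le\pi. \tag{28}$$

We count the roots by a degree argument of the type used in [18]. The map $\theta\mapsto G^{-1}\theta-\sin\theta$ has degree $1$ on a large ball, and index $-1$ at the origin.

At a nonzero root, $|\theta_j|\le\pi$. The matrix $S=G^{-1}-\operatorname{diag}(\sin\theta_j/\theta_j)$ annihilates $\theta$ and satisfies $S\ge G^{-1}-1$. Its second lowest eigenvalue is therefore positive, so $S\ge0$, with kernel spanned by $\theta$. The Jacobian is $S+\operatorname{diag}(\sin\theta_j/\theta_j-\cos\theta_j)$. The added entries are positive where $\theta_j\ne0$, so the Jacobian is positive definite.

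Each nonzero root thus has index $+1$, and there are exactly two of them, $\pm\theta$. The set of limit points of $\theta(\tau)$ is connected, so the pulse converges to one of the two. We collect these conclusions.

**Theorem 3.** *Assume (A), (B) and $\kappa>0$.*

*(i) In every limit solution, each $u_j$ is a sum of at most three harmonics with frequencies in $[\omega_1,\omega_2]$. For $M=1$ it is a single harmonic, and $s$ is constant.*

*(ii) Let $J$ be real and even, so that the threshold is $g=1$, and let the dominant zero be simple. Then the pulse approaches the set of stationary states given by the nonzero roots of (27).*

*(iii) In the setting of (ii), let $M=1$, or let (28) hold. Then*

$$\lim_{\tau\to\infty}\lim_{n\to\infty}\langle s_j\rangle_{t_n+\tau}=\cos\theta_j .$$

*Here $\theta$ is the root of $\theta=g\sin\theta$ in $(0,\pi)$ in the first case, and the nonzero root of (27), unique up to sign, in the second.*

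In case (iii), the photon number divided by $n$ tends to $\sum_j\sin^2(\theta_j/2)$. The bound field $-h^{-1}Fu$ accounts for $\frac14\sum_j\theta_j\sin\theta_j$ of it. The rest of the field tends weakly to zero, that is, it leaves every fixed finite set of modes. For $M=1$, the fraction of the excitation that leaves in this sense is

$$f_{\rm lib}=\sin^2\frac\theta2-\frac\theta4\sin\theta. \tag{29}$$

Near the threshold, and far above it, one finds

$$s(\infty)\simeq1-3(g-1),\qquad f_{\rm lib}\simeq\tfrac34(g-1)^2\qquad(g\to1^+),$$

$$s(\infty)\simeq-1+\frac{\pi^2}{2g^2},\qquad f_{\rm lib}\simeq1-\frac{\pi^2}{4g}\qquad(g\to\infty).$$

## 5. Discussion

Collective liberation of light is thus a rigorous property of the Hamiltonian (1). Its mechanism is an instability that couples the inverted atoms to the bands, and its threshold is fixed by (5). The parameter $g_Y$ of [3] is inversely proportional to the homogeneous line width, and would diverge for the undamped atoms treated here. Theorem 1 shows that the threshold in a true gap remains finite.

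The formal resemblance to [3] is nevertheless close. Suppose that each site starts in a Dicke state with $S=S^z=s_0n/2$. This is equivalent to $s_0n$ fully inverted atoms with $J$ replaced by $s_0J$. At the centre of a symmetric gap the criterion becomes $gs_0>1$, with $g$ now given by (24). For one site, the formula $-s_0+2/g_Y$ is replaced by

$$s(\infty)=s_0\cos\theta,\qquad\theta=gs_0\sin\theta .$$

The results have definite limits. The model omits counter-rotating terms, dephasing and inhomogeneous broadening, and the constants depend on the fixed set of sites. Theorem 3 takes $n\to\infty$ before $\tau\to\infty$. At finite $n$, two atoms may slowly emit a pair of photons on opposite sides of the gap. We make no claim about such leakage from the final state, or below threshold at times of order $n$ and longer. The loss established in Theorem 2 is not affected, since that bound is uniform in time.

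We end with a rough estimate, which is not part of the proofs. For a bulk sample of density $\rho$, the collective Rabi frequency is of the order given by

$$\|F\|^2\sim\frac3{16\pi^2}\,\rho\lambda^3\gamma\,\omega_0 ,$$

where $\lambda$ is the wavelength and $\gamma$ is the free-space decay rate. Take the semiconductor values used in [3]: $\omega_0\sim10^{14}\,{\rm s}^{-1}$, $\gamma\sim10^9\,{\rm s}^{-1}$, and a gap width of $10^{13}\,{\rm s}^{-1}$. For atoms at the centre of the gap, the suppression condition $\|F\|<d/2$ then holds up to $\rho\lambda^3\sim3\times10^3$. The critical density is accordingly at least about three orders of magnitude above the value $\rho\lambda^3\sim1$ estimated in [3].
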